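\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\Diff}{Diff}

\title[The homotopy type of moduli spaces of invariant metrics]{The homotopy type of moduli spaces of invariant metrics of positive scalar curvature on quasitoric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

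\begin{document}

\begin{abstract}
For every quasitoric manifold of dimension at least ten, the moduli space of torus-invariant metrics of positive scalar curvature has non-trivial rational homotopy in all positive degrees divisible by four. From dimension twelve on this holds in all positive even degrees. Under a combinatorial condition we identify the moduli space, up to weak equivalence, with a product of classifying spaces of concordance groups of discs.
\end{abstract}

\maketitle

\section{Introduction}

Disc bundles are an important source of homotopy classes in moduli spaces of metrics of positive scalar curvature, see \cite{BHSW} and \cite{BW}. Usually one divides only by a group of diffeomorphisms which acts freely on the metrics. Wiemeler \cite{Wi} showed that for torus-invariant metrics the quotient by the full group is accessible as well. Here we continue the study of this quotient.

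By a torus manifold we mean a closed connected \(2n\)-manifold \(M\), \(n\geq 1\), on which \(T=(S^1)^n\) acts smoothly, effectively and with a fixed point. It is quasitoric if the action is locally modelled, up to automorphisms of \(T\), on the standard action on \(\C^n\), and \(M/T\) is diffeomorphic, as a manifold with corners, to a simple polytope \(P\). Our notation follows \cite{Wi}:
\begin{itemize}
\item \(\cR(M,G)\) is the space of metrics invariant under a compact group \(G\), with the \(C^\infty\)-topology, and \(\cR^+(M,G)\) is the subspace of metrics of positive scalar curvature.
\item \(\cD(M,T)=N_{\Diff(M)}(T)/T\). The quotients of \(\cR(M,T)\) and \(\cR^+(M,T)\) by this group are \(\cM(M,T)\) and \(\cM^+=\cM^+(M,T)\).
\item For \(M\) quasitoric, \(\cP\) is the poset of faces of \(P\), \(\cP_d\) is the set of \(d\)-dimensional faces and \(f_d=|\cP_d|\). The isotropy group over the interior of a face \(F\) is \(\lambda(F)\).
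\item \(\aut(\cP,\lambda)\subset\aut(\cP)\times\aut(T)\) is the group of pairs compatible with \(\lambda\).
\end{itemize}

The main result of \cite{Wi} says that \(\pi_k\otimes\Q\) is non-zero for some component of \(\cM^+\), provided that \(n\) is odd, \(k\equiv0\bmod 4\), \(0<k<\frac n6-7\) and
\begin{equation}\tag{\(*\)}
\aut(\cP,\lambda)\rightarrow\aut(\cP)\text{ is trivial.}
\end{equation}
Its first case is \(k=4\), \(n=67\). Later B\"ar and Hanke \cite{BH} proved that \(\cR^+(M,G)\) is contractible whenever \(G\) has a normal circle subgroup with a fixed point component of codimension two. In particular \(\cR^+(M,T)\) is contractible and \(\cM^+\) is path-connected. Moreover, the Farrell--Hsiang computation for the \(n\)-disc, on which \cite{Wi} rests, has been extended to degrees up to about \(3n/2\) \cite{KrR}. This is still a finite range for each \(M\).

We remove the bound on \(k\), the parity assumption on \(n\) and condition \((*)\).

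\begin{theorem}\label{main}
Let \(M\) be any quasitoric manifold of dimension \(2n\). Then \(\pi_k(\cM^+)\otimes\Q\neq0\) in each of the following cases:
\begin{enumerate}
\item \(n\geq5\) and \(k\) is any positive multiple of four;
\item \(n\geq6\) and \(k\) is any positive even number;
\item \(n\geq4\) and \(k=2\).
\end{enumerate}
If \(n\leq3\), then all homotopy groups of \(\cM^+\) are torsion groups.
\end{theorem}

For the manifolds considered in \cite{Wi} we determine the whole homotopy type, integrally. Let \(C(D^d)\) be the group of concordances of the \(d\)-disc and put
\[b_d=f_{d+1}-f_{d+2}+\dots+(-1)^{n-d-1}f_n.\]
This number is positive for \(0\leq d<n\).

\begin{theorem}\label{type}
If \(M\) is a quasitoric manifold of dimension \(2n\) which satisfies \((*)\), then there is a weak homotopy equivalence
\[\cM^+(M,T)\simeq\prod_{d=3}^{n-1}BC(D^d)^{b_d}.\]
Without \((*)\), \(\cM^+(M,T)\) is the quotient of a space of this weak homotopy type by a finite group.
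\end{theorem}

Thus, in degrees divisible by four, only the case \(n=4\) remains undecided. There, under \((*)\), Theorem~\ref{type} gives \(\cM^+\simeq BC(D^3)\simeq B\Diff_\partial(D^4)\). So that case is a question about diffeomorphisms of the four-disc, which we do not answer.

We also show that the curvature condition never affects the homotopy type of the moduli space.

\begin{theorem}\label{equiv}
For every torus manifold \(M\), the inclusion \(\cM^+(M,T)\rightarrow\cM(M,T)\) is a homotopy equivalence.
\end{theorem}

Since \(\cD(M,T)\) does not act freely, our proof of Theorem~\ref{equiv} needs the contractibility of \(\cR^+(M,G)\) for all finite extensions \(G\) of \(T\). These need not have a normal circle subgroup, as \(T\rtimes S_{n+1}\) acting on \(\C P^n\) shows. In Section~\ref{s:contr} we therefore prove the theorem of B\"ar and Hanke for such groups without the normality assumption. Theorem~\ref{equiv} follows in Section~\ref{s:moduli}. For Theorems~\ref{main} and~\ref{type} their original theorem would be enough.

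As in \cite{Wi}, the remaining problem concerns diffeomorphisms of \(P\). Wiemeler uses a disc in the interior of \(P\). In Section~\ref{s:poly} we show that the faces of all dimensions contribute direct factors. This allows us to place Watanabe's bundles of four- and five-dimensional discs \cite{Wa1,Wa2} on faces of \(P\), however large \(n\) is. In Section~\ref{s:final} we pass to the quotient by the symmetries of \((\cP,\lambda)\).

\section{The space $\cR^+(M,G)$ for $G$ a finite extension of a torus}\label{s:contr}

In this section \(M\) is a closed connected manifold of dimension \(m\geq2\). A compact Lie group \(G\), whose identity component is a torus \(T\) of any dimension, acts smoothly and effectively on \(M\). Our aim is the following theorem.

\begin{theorem}\label{contr}
If some circle subgroup of \(T\) has a fixed point component of codimension two, then \(\cR^+(M,G)\) is contractible.
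\end{theorem}

We first replace positive scalar curvature by a condition on the orbit space. For free actions this idea is due to B\'erard Bergery \cite{BB}, and identity \eqref{e:id} below is in the spirit of Lott \cite{Lo}.

Let \(M^\circ\) be the set of points with finite isotropy group. Let \(\cC\) be the space of smooth \(G\)-invariant functions with compact support in \(M^\circ\). Fix a \(G\)-invariant inner product on the Lie algebra \(\mathfrak t\), and let \(X_a\) be the vector fields given by an orthonormal basis. For an invariant metric \(g\) on \(M^\circ\) put \(B=(g(X_a,X_b))_{a,b}\) and \(v=\sqrt{\det B}\). Write \(R_g\) for the scalar curvature of \(g\), and \(\bar R_g\), \(\bar\Delta\) for the scalar curvature and the non-positive Laplacian of the quotient metric \(\bar g\) on the orbifold \(M^\circ/T\). The orbits are flat, so O'Neill's formula \cite[9.37]{Be} reads
\begin{align*}
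R_g&=\bar R_g-2\bar\Delta\log v-|d\log v|^2-V_g,\\
V_g&=\tfrac14|B^{-1/2}(dB)B^{-1/2}|^2+\tfrac14\sum_{i,j}B\big(\Theta(e_i,e_j),\Theta(e_i,e_j)\big)\geq0.
\end{align*}
Here \((e_i)\) is a horizontal orthonormal frame and \(\Theta\) is the \(\mathfrak t\)-valued curvature of the horizontal distribution. With \(d\nu=v^{-1}d\vol_g\) define
\[Q_g(w)=\int(4|dw|^2+\bar R_gw^2)\,d\nu,\qquad \mu(g)=\inf\Big\{Q_g(w);\ w\in\cC,\ \int w^2d\nu=1\Big\}.\]
Up to a constant factor, \(d\nu\) induces the Riemannian measure of \(\bar g\). So \(Q_g\) and \(\mu(g)\) depend only on \(\bar g\). For \(w=u\sqrt v\), integration by parts gives
\begin{equation}\label{e:id}
Q_g(w)=\int\big(4|du|^2+(R_g+V_g)u^2\big)\,d\vol_g,\qquad\int w^2d\nu=\int u^2d\vol_g.
\end{equation}

For \(g\in\cR(M,G)\) let \(\lambda_1(g)\) be the lowest eigenvalue of \(-4\Delta_g+R_g\). The Cheeger deformation \cite{Ch} of \(g\) is the path \(g_t\in\cR(M,G)\), \(t\geq0\), given by
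\[g_t^{-1}=g^{-1}+t\sum_aX_a\otimes X_a.\]

\begin{lemma}\label{cheeger}
The function \(t\mapsto\lambda_1(g_t)\) is non-decreasing and tends to \(\mu(g)\) as \(t\to\infty\).
\end{lemma}
\begin{proof}
The set \(Z=M-M^\circ\) is a finite union of closed submanifolds of codimension at least two. Logarithmic cut-offs of the distance to \(Z\) therefore give invariant functions \(0\leq\zeta_j\leq1\) which vanish near \(Z\), tend to \(1\) on \(M^\circ\) and satisfy \(\|d\zeta_j\|_{L^2}\to0\). Hence, for any continuous invariant \(W\geq0\) on \(M^\circ\), the space \(\cC\) is dense in \(\{u\in H^1(M)^G;\ \int Wu^2<\infty\}\) with its natural norm: truncate \(u\), multiply by \(\zeta_j\), smooth and average. The first eigenfunction is invariant, so \(\lambda_1\) can be computed with test functions from \(\cC\).

The metrics \(g_t\) all have the same horizontal distribution and quotient metric, and \(B_t=(B^{-1}+t)^{-1}\). Thus \(B_t^{-1/2}(dB_t)B_t^{-1/2}=-B_t^{1/2}d(B^{-1})B_t^{1/2}\). Using an eigenbasis of \(B\) at a point, we see that \(V_{g_t}\) decreases pointwise to zero. Applying \eqref{e:id} first to \(g_t\) and then to \(g\) gives
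\[\lambda_1(g_t)=\inf_u\int\big(4|du|_g^2+(R_g+V_g-V_{g_t})u^2\big)\,d\vol_g,\]
where \(u\in\cC\) and \(\int u^2d\vol_g=1\). So \(\lambda_1(g_t)\) increases to a limit \(L\leq\mu(g)\).

For \(t=j\in\mathbb N\) choose \(u_j\) which realizes the infimum up to \(1/j\). Since \(V_g-V_{g_j}\geq0\), the \(u_j\) are bounded in \(H^1\). A subsequence converges to some \(u\) weakly in \(H^1\), strongly in \(L^2\) and almost everywhere. By Fatou's lemma,
\[\int\big(4|du|^2+(R_g+V_g)u^2\big)\,d\vol_g\leq L.\]
The density statement with \(W=V_g\) and \eqref{e:id} now show that \(\mu(g)\leq L\).
\end{proof}

Like a Dirichlet eigenvalue, \(\mu\) can only grow when the domain shrinks. We exploit this by compressing the orbit space, as in Gromov's h-principle for open manifolds and in \cite{BH}.

\begin{lemma}\label{push}
In the situation of Theorem~\ref{contr}, let \(\cK\subset\cR(M,G)\) and \(\cK^+\subset\cK\cap\cR^+(M,G)\) be compact. Then there is a continuous map \(h:\cK\times[0,1]\to\cR(M,G)\) with \(h(g,0)=g\), such that \(\mu(h(g,\tau))>0\) whenever \(g\in\cK^+\) or \(\tau=1\).
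\end{lemma}
\begin{proof}
\emph{The orbit space.} Let \(F\) be the given fixed point component and \(G_F\supset T\) the subgroup preserving it. The finitely many other translates of \(F\) meet \(F\) in nowhere dense sets. Choose \(p\in F\) outside these translates and on a principal orbit of the \(G_F\)-action on \(F\). Then \(Gp\) has a tubular neighborhood \(U=G\times_{G_p}(\R^l\times\R^2)\), where \(G_p\) acts trivially on \(\R^l\) and through \(SO(2)\) or \(O(2)\) on \(\R^2\). We use coordinates \((y,x)\in\R^l\times\R^2\) and put \(r=|x|\).

Let \(M_{\rm reg}\subset M^\circ\) be the union of the principal orbits; it contains \(U\cap\{r>0\}\). By the principal orbit theorem, \(N=(M_{\rm reg}\cup U)/G\) is connected. It is a manifold with boundary \(\{r=0\}\), where we take \((y,r)\) as a smooth chart. For \(g\in\cR(M,G)\), the quotient metric \(\bar g\) is a smooth metric on \(N\), up to the boundary, and depends continuously on \(g\). Indeed, the coefficients of \(\bar g^{-1}\) are the \(g\)-inner products of the forms \(dy_i\), \(dr\). They can be evaluated at the points with \(x=(r,0)\), where \(dr=dx_1\).

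\emph{The compression.} Measure volumes with a fixed invariant metric. By the H\"older and Sobolev inequalities there is a \(\delta>0\) such that
\begin{equation}\label{e:small}
\int(4|du|^2+R_gu^2)\,d\vol_g\geq\int u^2d\vol_g
\end{equation}
whenever \(g\in\cK\) and the support of \(u\) has volume less than \(\delta\). Choose a finite disjoint union \(D\) of closed discs in the interior of \(N\), such that the complement of its preimage in \(M\) has volume less than \(\delta\).

Let \(\beta(y,r)\geq0\) be smooth, with support in \(\{|y|<1,r<1\}\) and \(\beta(0,0)>0\). The image of the time-one flow of \(\beta\partial_r\) on \(N\) misses a non-empty open set \(O\). As the interior of \(N\) is connected, it has a compactly supported diffeomorphism \(\phi\) with \(D\subset\phi(O)\). Let \(j_\tau:N\to N\), \(0\leq\tau\leq1\), be the flow of \(\xi=\phi_*(\beta\partial_r)\). Then \(j_1(N)\cap D=\emptyset\). For some \(r_0>0\) we have \(\xi=\beta\partial_r\) near \(U_0=\{|y|\leq3,r\leq r_0\}\).

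Lift \(\xi\) horizontally to \(M_{\rm reg}\), using the fixed metric, and extend it by zero to \(M^\circ\). Its flow consists of equivariant open embeddings \(\iota_\tau:M^\circ\to M^\circ\). Put \(g^\tau=\iota_\tau^*g\). Test functions can be pushed forward along \(\iota_\tau\), so \(\mu(g^\tau)\geq\mu(g)\geq\min R_g\). Moreover \(\mu(g^1)\geq1\) by \eqref{e:id} and \eqref{e:small}. Hence there is an \(a\in(0,1]\) with \(\mu(g^\tau)\geq a\) whenever \(g\in\cK^+\) or \(\tau=1\).

\emph{Extension to \(M\).} Let \(\sigma:\R\to[0,1]\) be smooth, equal to \(1\) on \((-\infty,-2]\) and to \(0\) on \([-1,\infty)\). For small \(\epsilon>0\) define on \(U_0\cap M^\circ\)
\[\chi=\sigma(\epsilon\log r+1),\qquad\theta=\tfrac\pi2\,\sigma(\epsilon\log r)\,\sigma(|y|-3),\qquad h^{-1}=\chi g^{-1}+(1-\chi)(g^\tau)^{-1}.\]
Elsewhere put \(\theta=0\) and \(h=g^\tau\). Since \(g^\tau=g\) on \(U_0\cap\{|y|\geq1\}\), the metric \(h\) is smooth. It differs from \(g^\tau\) only within \(\{|y|\leq1,r\leq e^{-2/\epsilon}\}\), where \(\theta=\pi/2\). It agrees with \(g\) outside a compact subset of \(M^\circ\) which is independent of \(g\) and \(\tau\). So we obtain a continuous map \(h:\cK\times[0,1]\to\cR(M,G)\) with \(h(g,0)=g\).

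\emph{The estimate.} Suppose that \(g\in\cK^+\) or \(\tau=1\). For \(w\in\cC\) put \(E(w)=\int|dw|^2d\nu\) and \(\|w\|^2=\int w^2d\nu\), both formed with \(h\). All constants below are independent of \(\epsilon,g,\tau,w\).

The function \(\theta\) vanishes outside \(\Omega=\{|y|\leq2,0<r\leq e^{-1/\epsilon}\}\). On \(\Omega\) we have \(\bar h^{-1}=\chi\bar g^{-1}+(1-\chi)(j_\tau^*\bar g)^{-1}\), and \(\bar g\), \(j_\tau^*\bar g\) range over compact families of metrics which are smooth up to \(r=0\). So \(\bar h\) is uniformly equivalent to the Euclidean metric there. As \(|r\chi'|\) and \(|r^2\chi''|\) are \(O(\epsilon)\), we also get \(1+|\bar R_h|+|d\theta|^2=O(\epsilon r^{-2})\) on \(\Omega\). Hardy's inequality \(\int_0^bw^2r^{-2}dr\leq4\int_0^b(\partial_rw)^2dr\) now gives a constant \(C\) with
\[\int_\Omega(1+|\bar R_h|+|d\theta|^2)\,w^2\,d\nu\leq C\epsilon E(w).\]
Outside \(\Omega\), the metric \(\bar h\) is locally isometric to \(\bar g\). Riemannian submersions do not decrease sectional curvature, so we may assume that \(\bar R_h\geq-C\) there. For \(C\epsilon\leq1\) it follows that
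\[E(w)\leq Q_h(w)+C\|w\|^2,\qquad Q_h(w\sin\theta)\geq\|w\sin\theta\|^2.\]
Furthermore \(Q_h(w\cos\theta)=Q_{g^\tau}(w\cos\theta)\geq a\|w\cos\theta\|^2\). Therefore
\begin{align*}
Q_h(w)&=Q_h(w\sin\theta)+Q_h(w\cos\theta)-4\int|d\theta|^2w^2d\nu\\
&\geq a\|w\|^2-4C\epsilon\big(Q_h(w)+C\|w\|^2\big).
\end{align*}
Thus \(\mu(h)\geq(a-4C^2\epsilon)/(1+4C\epsilon)\), which is positive for small \(\epsilon\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{contr}]
The space \(\cR^+(M,G)\) is open in a Fr\'echet space. By \cite{Pa} it suffices to extend every map \(f:S^{k-1}\to\cR^+(M,G)\), \(k\geq0\), over \(D^k\).

By convexity \(f\) extends to a map \(D^k\to\cR(M,G)\). Apply Lemma~\ref{push} to the images of \(D^k\) and \(S^{k-1}\), and restrict the resulting homotopy to \(S^{k-1}\times[0,1]\cup D^k\times\{1\}\). This gives an extension \(f'\) of \(f\) with \(\mu>0\) everywhere. By Lemma~\ref{cheeger}, the continuity of \(\lambda_1\) and compactness, there is a \(t\) with \(\lambda_1(f'(z)_t)>0\) for all \(z\). Adding the paths \(f(z)_s\), \(0\leq s\leq t\), we get an extension of \(f\) with \(\lambda_1>0\) everywhere.

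The last step is the conformal change used in \cite[Section~2]{AFH}. Let \(u\) be the positive normalized first eigenfunction of \(-4\Delta_g+R_g\). It is invariant and depends continuously on \(g\). For \(0\leq s\leq1\), the metric \(c_s(g)=u^{4s/(m-1)}g\) satisfies
\[u^{4s/(m-1)}R_{c_s(g)}=R_g-4s\Delta_g\log u-4s^2\tfrac{m-2}{m-1}|d\log u|^2\geq(1-s)R_g+s\lambda_1(g).\]
So \(c_1\) maps our extension into \(\cR^+(M,G)\), and \(c_s\circ f\) is a homotopy from \(f\) to \(c_1\circ f\) within \(\cR^+(M,G)\).
\end{proof}

\section{The map $\cM^+(M,T)\to\cM(M,T)$ for $M$ a torus manifold}\label{s:moduli}

In this section we deduce Theorem~\ref{equiv} by comparing fixed point sets. Let \(M\) be a torus manifold; we drop \((M,T)\) from the notation.

Let \(\cG\subset\cD\) consist of the classes of those diffeomorphisms which commute with \(T\) and preserve each stratum of \(M/T\). By \cite[Lemma~2.2]{Wi}, this open normal subgroup has finite index and acts freely on \(\cR\). Put
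\[A=\cD/\cG,\qquad X=\cR/\cG,\qquad X^+=\cR^+/\cG.\]
Then \(\cM=X/A\) and \(\cM^+=X^+/A\).

We need slices for the action of \(\cD\). Let \(g\in\cR\) have isometry group \(I\). Ebin's theorem \cite{Eb} provides an \(I\)-invariant set \(\cS_0\ni g\) of metrics such that \(\Diff(M)\times_I\cS_0\) embeds as an open subset into the space of all metrics. The isotropy representation at a fixed point shows that \(T\) is a maximal torus of \(I\). Since maximal tori are conjugate, taking \(T\)-fixed points gives an open embedding
\[\cD\times_W\cS\rightarrow\cR,\qquad W=N_I(T)/T,\quad\cS=\cS_0^T.\]
As \(W\cap\cG=1\), the product \(\cG\times\cS\) is an open neighborhood of \(g\). The finite group \(W\) acts on it by \(w(\phi,s)=(w\phi w^{-1},ws)\). In particular \(\cR\to X\) and \(\cR^+\to X^+\) are principal \(\cG\)-bundles.

\begin{lemma}\label{anr}
The spaces \(X\) and \(X^+\) are equivariant absolute neighborhood retracts (\(A\)-ANRs). In particular they have the equivariant homotopy type of \(A\)-CW complexes.
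\end{lemma}
\begin{proof}
The space \(\cR\) has an invariant distance function and the \(\cG\)-orbits are closed (see \cite{Eb} and \cite[proof of Lemma~2.4]{Wi}). So \(X\) is metrizable. A slice \(\cS\) is a \(W\)-equivariant retract of \(\cG\times\cS\), which is an invariant open subset of a Fr\'echet space with a linear \(W\)-action. So \(\cS\) is a \(W\)-ANR, and \(X\) is covered by the open \(A\)-ANRs \(A\times_W\cS\). For metrizable \(A\)-spaces, being an \(A\)-ANR is a local property, passes to invariant open subsets and implies the last statement \cite{Mu}.
\end{proof}

\begin{lemma}\label{fix}
For a subgroup \(A'\subset A\) we have
\[X^{A'}=\coprod_H\cR^H/Z_H,\qquad(X^+)^{A'}=\coprod_H(\cR^+)^H/Z_H.\]
Here \(H\) runs through the \(\cG\)-conjugacy classes of subgroups of \(\cD\) which map isomorphically onto \(A'\), and \(Z_H\) is the centralizer of \(H\) in \(\cG\). Both \(\cR^H\) and \((\cR^+)^H\) are contractible, and they are principal \(Z_H\)-bundles over their quotients.
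\end{lemma}
\begin{proof}
For \(g\in\cR\), the isotropy group \(\cD_g\) maps isomorphically onto the isotropy group of \([g]\in X\). So if \(A'\) fixes \([g]\), exactly one subgroup \(H\subset\cD_g\) lies over \(A'\). Its \(\cG\)-conjugacy class depends only on \([g]\). Near \(g\) we have \((\cG\times\cS)^H=Z_H\times\cS^H\), and \(\cS^H\) is identified with an open neighborhood of \([g]\) in \(X^{A'}\). This gives the decompositions and the local triviality.

Let \(G\subset\Diff(M)\) be the preimage of \(H\). Then \(\cR^H=\cR(M,G)\) is non-empty and convex. At a \(T\)-fixed point the isotropy representation is standard up to an automorphism of \(T\). Hence some circle in \(T\) has a fixed point component of codimension two, and \((\cR^+)^H=\cR^+(M,G)\) is contractible by Theorem~\ref{contr}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{equiv}]
By Lemma~\ref{fix}, the inclusion \(X^+\to X\) is a weak equivalence on the fixed point set of every subgroup of \(A\). By Lemma~\ref{anr} and the equivariant Whitehead theorem it is an \(A\)-homotopy equivalence. Now divide by \(A\).
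\end{proof}

\section{The homotopy type of $\Diff(P)$ for $P$ a simple polytope}\label{s:poly}

In this section we split the group of diffeomorphisms of an \(n\)-dimensional simple polytope \(P\) and study how the symmetries of \(P\) act on its homotopy groups. Let \(\Diff_f(P)\) be the group of diffeomorphisms which map each face to itself. For a union of faces \(L\), let \(\Diff_f(P,L)\) be the subgroup which fixes \(L\) pointwise.

As a model for \(\Diff_\partial(D^d)\) we take the diffeomorphisms of \(\R^d\) supported in \(D^d\). As a model for \(C(D^d)\) we take the diffeomorphisms \(\phi=(\phi',\phi'')\) of \(\R^d\times[0,\infty)\) which are supported in \(D^d\times[0,2]\) and have the form \(\phi_0\times\id\) on \(\R^d\times[0,1]\). The map \(\phi\mapsto\phi_0\) gives the usual fiber sequence
\begin{equation}\label{e:conc}
\Diff_\partial(D^{d+1})\rightarrow C(D^d)\rightarrow\Diff_\partial(D^d).
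\end{equation}
For \(d\leq3\) the group \(\Diff_\partial(D^d)\) is contractible \cite{Sm,Ha}. Hence \(C(D^d)\) is weakly contractible for \(d\leq2\), and \(C(D^3)\simeq\Diff_\partial(D^4)\).

For each face \(F\), of dimension \(d\) say, choose a chart \(\R^d\times[0,\infty)^{n-d}\to P\) around an interior point of \(F\). We take these charts to have disjoint images. For \(d<n\) define a homomorphism \(\sigma_F:C(D^d)\to\Diff_f(P)\) by
\[\sigma_F(\phi)(x,s)=\Big(\phi'(x,|s|),\ \phi''(x,|s|)\frac s{|s|}\Big)\]
in the chart and by the identity elsewhere. This is smooth, because it equals \(\phi_0\times\id\) for \(|s|\leq1\). It is a form of the polar stabilization of concordances, compare \cite{GIMM}. The diffeomorphism \(\sigma_F(\phi)\) restricts to \(\phi_0\) on \(F\), to \(\phi\) on each \((d+1)\)-face containing \(F\), and to the identity on each face not containing \(F\). The images of different \(\sigma_F\) commute.

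\begin{lemma}\label{facet}
Let \(Q\) be a simple polytope of dimension \(d+1\), \(F\) a facet and \(\Lambda\) the union of the other facets. Then a chart around an interior point of \(F\) induces a weak equivalence \(C(D^d)\to\Diff_f(Q,\Lambda)\).
\end{lemma}
\begin{proof}
For \(\phi\in\Diff_f(Q,\Lambda)\), the maps \(\phi_t=(1-t)\id+t\phi\) send each open face into itself and fix \(\Lambda\). At a point of \(\Lambda\), the differential of \(\phi\) is the identity on a hyperplane and preserves its sides. So the differential of \(\phi_t\) is invertible there. For \(\phi\) in a compact family, the \(\phi_t\) are therefore open embeddings on a common neighborhood of \(\Lambda\).

Their velocity fields are tangent to the faces and vanish on \(\Lambda\). Cutting them off and integrating gives paths \(\psi_t\) in \(\Diff_f(Q,\Lambda)\), continuous in \(\phi\), with \(\psi_0=\id\) and \(\psi_1=\phi\) near \(\Lambda\). The homotopy \(\psi_t^{-1}\phi\) ends in a family supported in a compact subset of \(Q-\Lambda\). If the neighborhood is small, it does not move the elements of \(C(D^d)\). Finally \(Q-\Lambda\) is diffeomorphic to \(\R^d\times[0,\infty)\). So the claim follows by shrinking supports and by the uniqueness of collars.
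\end{proof}

\begin{theorem}\label{split}
There is a homomorphism
\[\prod_{d=0}^{n-1}C(D^d)^{b_d}\rightarrow\Diff_f(P)\]
which is a weak equivalence and is given by some \(\sigma_F\) on each factor. Moreover \(b_d\geq\binom{n-1}d\).
\end{theorem}
\begin{proof}
We use the standard collapse of \(P\) to a vertex. Choose a linear function which separates the vertices. Suppose that the edges \(e_1,\dots,e_p\) descend from the vertex \(z\). As \(P\) is simple, the faces with highest vertex \(z\) are the faces \(F_J\) spanned at \(z\) by the \(e_j\), \(j\in J\), for \(J\subset\{1,\dots,p\}\). If \(p>0\), form the pairs \((F_J,F_{J\cup\{1\}})\) with \(1\notin J\). Order all pairs by the height of \(z\) and then by \(|J|\), and call them \((F_i,Q_i)\), \(1\leq i\leq s\). Put \(d_i=\dim F_i\).

Every face except the lowest vertex \(L_0\) occurs in exactly one pair. So \(f_{d+1}\) is the number of pairs with \(d_i\in\{d,d+1\}\). By downward induction, \(b_d\) is the number of pairs with \(d_i=d\). The highest vertex alone contributes \(\binom{n-1}d\) of them.

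Let \(L_i=L_{i-1}\cup Q_i\), so that \(L_s=P\). By our ordering, \(\Lambda_i=Q_i\cap L_{i-1}\) is the union of the facets of \(Q_i\) other than \(F_i\). The restriction map
\[\rho_i:\Diff_f(P,L_{i-1})\rightarrow\Diff_f(Q_i,\Lambda_i)\]
has kernel \(\Diff_f(P,L_i)\). We claim that it has a section near the identity.

Choose a product neighborhood \(Q_i\times[0,1)^c\) of \(Q_i\) in \(P\), and a compactly supported smooth function \(\zeta\) on \([0,1)^c\) with \(\zeta(0)=1\). For \(\phi\in\Diff_f(Q_i,\Lambda_i)\), regard \(\xi=\phi-\id\) as a vector field on \(Q_i\). It is tangent to the faces and vanishes on \(\Lambda_i\). So the vector field \(\tilde\xi(x,t)=\zeta(t)\xi(x)\) on \(P\) is tangent to all faces and vanishes on \(L_{i-1}\). For \(\phi\) near the identity, \(\id+\tilde\xi\) is an element of \(\Diff_f(P,L_{i-1})\) which extends \(\phi\). This proves the claim.

Thus \(\rho_i\) is a principal bundle over an open subgroup. For \(j\geq i\) the image of \(\sigma_{F_j}\) lies in \(\Diff_f(P,L_{i-1})\), since \(F_j\not\subset L_{i-1}\). By Lemma~\ref{facet}, \(\rho_i\circ\sigma_{F_i}\) is a weak equivalence; in particular \(\rho_i\) is onto. The long exact homotopy sequences now show, by downward induction on \(i\), that
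\[\prod_{j\geq i}\sigma_{F_j}:\prod_{j\geq i}C(D^{d_j})\rightarrow\Diff_f(P,L_{i-1})\]
is a weak equivalence. The case \(i=1\) is the theorem.
\end{proof}

Placing concordances side by side makes \(BC(D^d)\) an H-space for \(d\geq1\). So \(B\Diff_f(P)\) is weakly equivalent to a connected H-space, and its fundamental group acts trivially on its homotopy groups. Hence the finite group \(\Gamma=\Diff(P)/\Diff_f(P)\subset\aut(\cP)\) acts by conjugation on
\[\Pi_k=\pi_k(B\Diff_f(P))\otimes\Q,\qquad k\geq2.\]
Conjugation by a reflection of \(D^d\) defines an involution on \(\pi_k(B\Diff_\partial(D^d))\otimes\Q\), which does not depend on the reflection. We denote its \((+1)\)-eigenspace by \(E_k(d)\). The next lemma is known; compare \cite{KuR} and the introduction of the addendum to \cite{Wa2}.

\begin{lemma}\label{gromoll}
Let \(d\geq1\) and \(k\geq2\). Under the maps induced by \eqref{e:conc}, \(E_k(d+1)\) injects into \(\pi_k(BC(D^d))\otimes\Q\), and every element of \(E_k(d)\) lifts to this group.
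\end{lemma}
\begin{proof}
The connecting map of \eqref{e:conc} sends a loop \(\phi_t\) to the diffeomorphism \((x,t)\mapsto(\phi_t(x),t)\). Reflection in \(t\) reverses the loop. So the image of the connecting homomorphism lies in the \((-1)\)-eigenspace. The connecting map also commutes with the reflection in \(x_1\). So it vanishes on the \((+1)\)-eigenspace. Both claims follow by exactness.
\end{proof}

\begin{lemma}\label{perm}
For \(k\geq2\) there is a \(\Gamma\)-equivariant injection
\[\bigoplus_{d=4}^n\Q[\cP_d]\otimes E_k(d)\rightarrow\Pi_k,\]
where \(\Gamma\) permutes the faces and acts trivially on \(E_k(d)\).
\end{lemma}
\begin{proof}
Let \(F\) be a face of dimension \(d\geq4\). A disc in the interior of \(F\) induces a map \(i_F:E_k(d)\to\pi_k(B\Diff_f(F))\otimes\Q\). Any two such discs are isotopic up to a reflection. So \(i_F\) does not depend on the disc, and \(\gamma_*i_F=i_{\gamma F}\) for \(\gamma\in\Diff(P)\). Theorem~\ref{split}, applied to \(F\), has a factor \(C(D^{d-1})\). Choosing the disc in the chart of this factor, we see from Lemma~\ref{gromoll} that \(i_F\) is injective.

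Let \(r_F:\Pi_k\to\pi_k(B\Diff_f(F))\otimes\Q\) be the restriction. For \(F\neq P\), define \(x(F\otimes y)\in\Pi_k\) by lifting \(y\in E_k(d)\) linearly to \(\pi_k(BC(D^d))\otimes\Q\) and applying \(\sigma_F\). Put \(x(P\otimes y)=i_P(y)\). Then
\[r_F\,x(F\otimes y)=i_F(y),\qquad r_{F'}\,x(F\otimes y)=0\quad\text{if }F\not\subset F'.\]
The maps \(\gamma x\gamma^{-1}\), \(\gamma\in\Gamma\), satisfy the same equations. Hence so does their average \(\bar x\), which is equivariant. Given \(z=\sum F\otimes y_F\neq0\), take \(F\) of minimal dimension with \(y_F\neq0\). Then \(r_F\bar x(z)=i_F(y_F)\neq0\).
\end{proof}

We now recall what we need about discs. Let \(\cA_j^{\rm odd}\) be the rational vector space spanned by the connected trivalent graphs with \(2j\) vertices and a cyclic order at each vertex, modulo the antisymmetry and IHX relations. Let \(\cA_j^{\rm even}\) be its analogue for graphs oriented by an ordering of the edges. We write \(\cA_j\) for the version given by the parity of \(d\).

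\begin{theorem}[{Watanabe \cite{Wa1,Wa2}; Botvinnik--Watanabe \cite[Theorems~1.1, 1.3]{BW}}]\label{wat}
For \(d\geq4\) and \(j\geq2\), Kontsevich's characteristic classes give a surjection
\[Z_j:\pi_{j(d-3)}(B\Diff_\partial(D^d))\otimes\R\rightarrow\cA_j\otimes\R.\]
The target is spanned by the values of \(Z_j\) on classes which lift to \(\pi_{j(d-3)}(BC(D^d))\).
\end{theorem}

\begin{lemma}\label{discs}
We have \(E_2(4)\neq0\), \(E_{4j}(5)\neq0\) for \(j\geq1\), and \(\pi_{2j}(BC(D^5))\otimes\Q\neq0\) for \(j\geq2\).
\end{lemma}
\begin{proof}
The space \(\cA_2^{\rm even}\) is one-dimensional, spanned by the complete graph on four vertices \cite{Wa2}. The structure constants \(\varepsilon_{abc}\) of \(\mathfrak{so}(3)\), placed at the vertices and contracted along the edges, give the usual linear form on \(\cA_j^{\rm odd}\). On a cycle of \(j\) double edges alternating with \(j\) single edges it has the value \(\pm3\cdot2^j\). So \(\cA_j^{\rm odd}\neq0\) for all \(j\), and Theorem~\ref{wat} gives the third claim.

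For the other two claims it suffices to show that the reflection multiplies \(Z_j\) by \((-1)^j\). For then, if \(j\) is even, \(Z_j\) vanishes on the \((-1)\)-eigenspace and is surjective on the \((+1)\)-eigenspace. For even \(d\) this formula is due to Kupers and Randal-Williams \cite{KuR} and is proved in the addendum to \cite{Wa2}. We give the same argument for \(d=5\).

The class \(Z_j\) is defined for disc bundles with a vertical framing which is standard near the boundary. Since \(\pi_i(\Omega^5SO(5))\otimes\Q=0\) for \(i\geq3\), forgetting the framing is an isomorphism on rational homotopy groups in degrees at least four. The framing and the standard structure at infinity give a Gauss map to \(S^4\), defined on the fiberwise boundary of the bundle of compactified two-point configuration spaces. One extends the pullback of the unit volume form to a closed form \(\omega\). Then \(Z_j\) is a fixed linear combination, indexed by graphs, of integrals over the bundle of configurations of \(2j\) points. Each integrand is a product of \(3j\) pullbacks of \(\omega\), one for each edge.

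The reflected bundle has the same total space, with the trivialization at the boundary and the framing composed with a reflection. So its Gauss map is composed with a reflection, and we may use \(-\omega\). The orientation of the fibers is reversed, which changes the orientation of the configuration space of \(2j\) points by \((-1)^{2j}=1\). Altogether \(Z_j\) is multiplied by \((-1)^{3j}\).
\end{proof}

\section{$\pi_k(\cM^+)$ is non-trivial in infinitely many degrees}\label{s:final}

In this section we prove Theorems~\ref{type} and~\ref{main}. Let \(M\) be quasitoric with orbit polytope \(P\). By \cite[Lemma~2.3]{Wi} there are isomorphisms of topological groups
\[\cD\cong\cH\rtimes\Diff(P,\lambda),\qquad\cG\cong\cH\rtimes\Diff_f(P).\]
Here \(\Diff(P,\lambda)\subset\Diff(P)\times\aut(T)\) is the group of pairs compatible with \(\lambda\). It acts linearly on the vector space \(\cH=C^\infty(P,T)/T=C^\infty(P,\mathfrak t)/\mathfrak t\). Since \(\cR^+\) is contractible, Theorem~\ref{split} gives weak equivalences
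\begin{equation}\label{e:X}
X^+\simeq B\cG\simeq B\Diff_f(P)\simeq\prod_{d=3}^{n-1}BC(D^d)^{b_d}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{type}]
The second statement follows from \eqref{e:X} and \(\cM^+=X^+/A\). Now assume \((*)\). Then \(\Diff(P,\lambda)=\Diff_f(P)\times A\).

A finite subgroup of \(\cG\) fixes a metric, by averaging, and \(\cG\) acts freely. So \(\cG\) and its subgroup \(\Diff_f(P)\) are torsion-free. Hence a subgroup \(H\subset\cD\) which maps isomorphically onto \(A'\subset A\) lies in \(\cH\rtimes A'\). Since \(H^1(A';\cH)=0\), it is conjugate to \(A'\) by an element of \(\cH\). The centralizer of \(A'\) in \(\cG\) is \(\cH^{A'}\rtimes\Diff_f(P)\), and its inclusion into \(\cG\) is a homotopy equivalence.

By Lemma~\ref{fix}, \((X^+)^{A'}\to X^+\) is therefore a weak equivalence for every \(A'\). So the inclusion of \(A\)-ANRs \((X^+)^A\to X^+\) is a weak equivalence on all fixed point sets, and hence an \(A\)-homotopy equivalence. It follows that \(X^+/A\simeq(X^+)^A\simeq X^+\).
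\end{proof}

We return to an arbitrary quasitoric manifold. By Lemma~\ref{anr} there is an \(A\)-CW complex \(Y\) which is \(A\)-homotopy equivalent to \(X^+\), so that \(Y/A\simeq\cM^+\). By \eqref{e:X}, \(Y\) is a connected H-space with \(\pi_k(Y)\otimes\Q=\Pi_k\). Under \(\pi_k(Y)\cong\pi_{k-1}(\cG)\), the action of \(A\) is induced by conjugation in \(\cD\). So \(A\) acts on \(\Pi_k\) through the natural map \(A\to\Gamma\).

Let \(A_0\subset A\) be the normal subgroup generated by the isotropy groups of the points of \(Y\), and let \(q:Y\to Y/A_0\) be the projection. The group \(A/A_0\) acts freely on \(Y/A_0\). So \(Y/A_0\to Y/A\) is a finite covering, and
\[\pi_k(Y/A_0)\cong\pi_k(\cM^+)\qquad\text{for }k\geq2.\]
The next lemma gives two ways to find non-trivial elements in these groups.

\begin{lemma}\label{quot}
\begin{enumerate}
\item For \(k\geq2\), the map \(q_*:\Pi_k^{A_0}\to\pi_k(Y/A_0)\otimes\Q\) is injective.
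\item Let \(2\leq k<l\). If a non-trivial irreducible \(\Q[A_0]\)-module \(V\) embeds into both \(\Pi_k\) and \(\Pi_l\), then \(\pi_{k+l}(Y/A_0)\otimes\Q\neq0\).
\end{enumerate}
\end{lemma}
\begin{proof}
As \(Y\) is a connected H-space, the Hurewicz map \(\Pi_k\to H_k(Y;\Q)\) is injective \cite[Appendix]{MM}. By the transfer, \(q\) identifies the rational homology and cohomology of \(Y/A_0\) with the \(A_0\)-invariant parts of those of \(Y\). This proves (1).

For (2), let \(\alpha:V\to\Pi_k\) and \(\beta:V\to\Pi_l\) be the embeddings. By Maschke's theorem, their compositions with the Hurewicz map have equivariant left inverses. We regard these as classes in \(H^k(Y;V)\) and \(H^l(Y;V)\). Their cup product, formed with an invariant positive definite inner product on \(V\), is an invariant class in \(H^{k+l}(Y;\Q)\). So it equals \(q^*\omega\) for some \(\omega\).

Take \(0\neq v\in V\). After replacing \(v\) by a multiple, \(\alpha(v)\) and \(\beta(v)\) are represented by maps of spheres. Their product in the H-space \(Y\) is a map \(f:S^k\times S^l\to Y\) with
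\[\langle f^*q^*\omega,[S^k\times S^l]\rangle=\pm\langle v,v\rangle\neq0.\]

If \(a\in A_0\) has a fixed point, then \(q_*a=q_*\) on homotopy groups, as one sees by taking that point as base point. Such elements generate \(A_0\), so \(q_*\) is \(A_0\)-invariant. Since \(V\) has no non-zero trivial quotient, \(q_*\alpha=0\) and \(q_*\beta=0\). After passing to a further multiple of \(v\), the map \(qf\) is therefore null-homotopic on \(S^k\vee S^l\). So it factors up to homotopy through a map \(S^{k+l}\to Y/A_0\). The class \(\omega\) is non-zero on this sphere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let \(\bar f_d\) be the number of \(\aut(\cP,\lambda)\)-orbits in \(\cP_d\). Lemmas~\ref{perm} and~\ref{quot}(1) give
\[\dim\pi_k(\cM^+)\otimes\Q\ \geq\ \sum_{d=4}^n\bar f_d\,\dim E_k(d)\qquad\text{for all }k\geq2.\]
By Lemma~\ref{discs}, the term \(d=5\) proves (1) and the term \(d=4\) proves (3).

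For (2) it remains to treat \(n\geq6\) and \(k=4j+2\) with \(j\geq1\). Suppose first that \(A_0\) acts trivially on \(\cP\). Then it acts trivially on \(\Pi_k\). Since \(b_5>0\), Theorem~\ref{split} and Lemma~\ref{discs} show that \(\Pi_k\neq0\). So Lemma~\ref{quot}(1) applies.

Otherwise some \(a\in A_0\) moves a vertex. As \(n\geq6\), each vertex is the intersection of the five-dimensional faces containing it. So \(aF\neq F\) for some \(F\in\cP_5\). Consider the equivariant map \(\Q[\cP_5]\to\Q[\cP_4]\) which sends a face to the sum of its facets. It takes different values on \(F\) and \(aF\), so \(A_0\) acts non-trivially on its image. Hence some non-trivial irreducible \(\Q[A_0]\)-module embeds into both \(\Q[\cP_4]\) and \(\Q[\cP_5]\). By Lemmas~\ref{perm} and~\ref{discs} it embeds into \(\Pi_2\) and \(\Pi_{4j}\). Now Lemma~\ref{quot}(2) shows that \(\pi_{4j+2}(\cM^+)\otimes\Q\neq0\).

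Finally let \(n\leq3\). Then \(Y\) is contractible by \eqref{e:X}, so \(Y/A_0\) is rationally acyclic. It is also simply connected, because \(A_0\) is generated by elements with fixed points \cite{Ar}. By the rational Hurewicz theorem its homotopy groups are torsion groups. Since it is a finite covering of \(Y/A\simeq\cM^+\), the same is true for \(\cM^+\).
\end{proof}

\end{document}
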